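\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.6cm]{geometry}

\newtheorem{teor}{Theorem}
\newtheorem{prop}[teor]{Proposition}
\newtheorem{lemm}[teor]{Lemma}
\newtheorem{coro}[teor]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[teor]{Definition}
\newtheorem{nota}[teor]{Notation}
\newtheorem{rema}[teor]{Remark}

\newcommand{\Sor}{\mathbb{S}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\res}{{\upharpoonright}}
\newcommand{\ph}[1]{\varphi\langle #1\rangle}
\newcommand{\crown}{\mathsf{crown}}

\title{D property of products with the countable power\\ of the Sorgenfrey line}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Patrakeev proved that the countable power $\Sor^\omega$ of the Sorgenfrey line is a D-space. We show that $\Sor^\omega\times Z$ is a D-space for every strong $\Sigma$-space $Z$, and is hereditarily D for every space $Z$ with a point-countable base. Consequently, countable products of quasi-metrizable generalized ordered topologies on the real line are hereditarily D. Two ZFC examples mark the limits of these results: a semi-metrizable space whose product with $\Sor$ is not D, and a generalized ordered topology on the real line whose cube is not D.
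\end{abstract}

\section{Introduction}

A \emph{neighbourhood assignment} (NA) for a space $X$ is a function $\varphi$ that gives each point $x$ an open set $\varphi(x)\ni x$. The space is a \emph{D-space} iff for every NA $\varphi$ the sets $\varphi(x)$, with $x$ ranging over a suitable closed discrete set, cover $X$. Van Douwen and Pfeffer~\cite{vDP} established this property for finite powers of the Sorgenfrey line $\Sor$, and de Caux~\cite{deCaux} for their subspaces. The case of $\Sor^\omega$ remained open for forty years, until Patrakeev~\cite{Pat} settled it by reverse induction.

Three classical classes of D-spaces are the strong $\Sigma$-spaces (Buzyakova~\cite{Buz}), the spaces with a point-countable base (Arhangel'skii and Buzyakova~\cite{AB}), and the semi-stratifiable spaces (Borges and Wehrly~\cite{BW}). The Sorgenfrey line belongs to none of them, and even a separable metrizable factor can destroy the D property~\cite{AJW}. In this paper we decide, for each of the three classes, whether Patrakeev's theorem survives multiplication by its members.

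\begin{itemize}
\item If $Z$ is a strong $\Sigma$-space, then $Y\times Z$ is a D-space for every $Y\subseteq\Sor^\omega$, see Theorem~\ref{t.sigma} and Corollary~\ref{c.sigma}.
\item If $Z$ has a point-countable base, then every subspace of $\Sor^\omega\times Z$ is a D-space, see Theorem~\ref{t.pc}.
\item There is a semi-metrizable, hence semi-stratifiable, space $Z$ such that already $\Sor\times Z$ is not a D-space, see Theorem~\ref{t.semi}.
\end{itemize}
Each of the first two statements contains the theorems of de Caux and Patrakeev. The third shows that they do not extend to arbitrary hereditarily D factors.

One can also change the line itself. By a \emph{GO-line} we mean a set $X\subseteq\RR$ with a topology in which each point $x$ has a local base of one of four kinds: the traces on $X$ of the sets $(x-\varepsilon,x+\varepsilon)$, or $[x,x+\varepsilon)$, or $(x-\varepsilon,x]$, or $\{x\}$. Guest~\cite{Guest} showed that subspaces of finite powers of GO-lines are finite unions of D-spaces. We prove that countable products of quasi-metrizable GO-lines are hereditarily D, see Corollary~\ref{c.go}. This covers, for instance, any countable product of Sorgenfrey lines and Michael lines. Without quasi-metrizability the D property can fail for a cube, see Theorem~\ref{t.cube}. That cube is first countable and hereditarily subparacompact, so it gives in ZFC a negative answer to the question from~\cite{vDP} whether subparacompact spaces are D. Under CH, Tsaban~\cite{Tsa} has constructed even a regular hereditarily Lindel\"of space that is not D.

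The positive results rest on the notion of bottom introduced in Section~\ref{s.bottoms}. The idea of removing lowest points transfinitely, and then choosing almost lowest ones, is taken from~\cite{deCaux,Pat}. Our bottoms are lowest in many dimensions at once, and we order their removal by priorities. This makes reverse induction unnecessary and leaves room for a second factor. Our treatment of compact sets follows~\cite{Buz}, and the closing-off in the proof of Theorem~\ref{t.pc} is in the spirit of~\cite{AB,FS}.

\section{Bottoms}\label{s.bottoms}

All spaces are $T_1$. For generalized metric spaces we follow~\cite{Gru}. A natural number is the set of smaller natural numbers. As in~\cite{Pat}, we write $\ph{D}$ for $\bigcup_{x\in D}\varphi(x)$, and we replace $\Sor$ by its homeomorphic subspace $S=[0,1)$.

\begin{defi}
Let $\langle D_\alpha\rangle_{\alpha<\delta}$ be a sequence of subsets of a space with an NA $\varphi$. Put $D_{<\beta}=\bigcup_{\alpha<\beta}D_\alpha$.
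\begin{itemize}
\item The sequence is \emph{greedy} iff each $D_\alpha$ is closed discrete and misses $\ph{D_{<\alpha}}$.
\item For limit $\delta$, a point is a \emph{cluster point} of the sequence iff each of its neighbourhoods meets $D_\alpha$ for cofinally many $\alpha<\delta$.
\end{itemize}
\end{defi}

If every $D_\alpha$ is split into $n$ parts, where $n\in\omega$ is fixed, then a cluster point of the sequence is a cluster point of one of the $n$ resulting sequences.

\begin{lemm}\label{l.greedy}
Suppose that $\langle D_\alpha\rangle_{\alpha<\gamma}$ is greedy and $D_{<\gamma}$ is not closed discrete. Then for some limit $\delta\leq\gamma$ the sequence $\langle D_\alpha\rangle_{\alpha<\delta}$ has a cluster point outside $\ph{D_{<\delta}}$.
\end{lemm}

\begin{proof}
Take the least $\delta$ such that $D_{<\delta}$ has an accumulation point $x$. By minimality, $\delta$ is a limit ordinal and $x$ is a cluster point. For $\beta<\delta$ the open set $\ph{D_\beta}$ misses all later $D_\alpha$, so it does not contain $x$.
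\end{proof}

\begin{nota}
Suppose that $p,q\in S^\omega$ and $k\geq1$.
\begin{itemize}
\item $p\leq_k q$ iff $p_i\leq q_i$ for all $i<k$.
\item $[p]_k=\{q\in S^\omega:q\res k=p\res k\}$.
\item A \emph{corner} of length $k$ is an element $b$ of $(\mathbb{Q}\cap(0,1])^k$. For such $b$ we put $O(b)=\{p\in S^\omega:p_i<b_i\text{ for all }i<k\}$.
\item $[p,b)=\{q\in O(b):p\leq_k q\}$, provided $p\in O(b)$. These sets form a base at $p$.
\end{itemize}
\end{nota}

We need to distinguish a coordinate that is attained from one that is only approached.

\begin{nota}
The linear order $\widehat S$ is obtained from $S$ by inserting a new point $x^+$ immediately after each $x\in S$. Its topology is generated by the sets $\{\xi:\xi\geq\eta\}$, $\eta\in\widehat S$, and their complements. Put $x^\circ=(x^+)^\circ=x$. We apply $^\circ$ and $\leq_k$ to points of $\widehat S^\omega$ coordinatewise. For $P\subseteq S^\omega$, the closure of $P$ in $S^\omega$ is $\overline P$, and its closure in $\widehat S^\omega$ is $\widehat P$.
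\end{nota}

\begin{defi}
Suppose that $k\geq m\geq1$ and $P\subseteq S^\omega$.
\begin{itemize}
\item A point $\xi\in\widehat P$ is \emph{$k$-low} for $P$ iff $\eta^\circ\res j=\xi^\circ\res j$ whenever $m\leq j\leq k$, $\eta\in\widehat P$, and $\eta\leq_j\xi$.
\item $B_k(P)=\{\xi^\circ:\xi\text{ is $k$-low for }P\}$ is the \emph{$k$-th bottom} of $P$.
\item $B_\infty(P)=\bigcap_{k\geq m}B_k(P)$.
\end{itemize}
\end{defi}

The bottoms decrease as $k$ grows. They depend on $m$, whose value will be specified whenever they are used. Everything we need about them is contained in the next three lemmas, in which $m$ is fixed. We prove these lemmas in Section~\ref{s.lemmas}.

\begin{lemm}\label{l.cluster}
Suppose that $k\geq m$, $\delta$ is a limit ordinal, $\langle P_\alpha\rangle_{\alpha<\delta}$ is a decreasing sequence of subsets of $S^\omega$, and $R_\alpha\subseteq B_k(P_\alpha)$ for all $\alpha<\delta$. Let $r$ be a cluster point of $\langle R_\alpha\rangle_{\alpha<\delta}$. Then for cofinally many $\alpha<\delta$ we have both $r\in B_k(P_\alpha)$ and $R_\alpha\cap[r]_k\neq\varnothing$.
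\end{lemm}

\begin{lemm}\label{l.almost}
Every $P\subseteq S^\omega$ has subsets $P^0\supseteq P^1\supseteq\cdots$ with the following properties.
\begin{itemize}
\item[\textup{a.}] $\bigcap_n\overline{P^n}\subseteq B_\infty(P)$.
\item[\textup{b.}] For all $n$ and all $p\in P$ there is $q\in P^n$ with $q\leq_m p$.
\item[\textup{c.}] For all $n$ and all corners $b$ of length $m$ with $P\cap O(b)\neq\varnothing$ there is a corner $a$, possibly longer, with $\varnothing\neq P\cap O(a)\subseteq P^n\cap O(b)$.
\end{itemize}
\end{lemm}

\begin{lemm}\label{l.coinitial}
Every $P\subseteq S^\omega$ has a subset $Q$ such that all accumulation points of $Q$ in $S^\omega$ lie in $B_\infty(P)$, and for each $p\in P$ there is $q\in Q$ with $q\leq_m p$.
\end{lemm}

From now on, $\pi$ denotes the projection to $S^\omega$ from $S^\omega\times Z$, or from the subspace of this product under consideration.

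\section{D property of products with strong $\Sigma$-spaces}\label{s.sigma}

Recall that a regular space $Z$ is a \emph{strong $\Sigma$-space} iff it has a cover $\mathcal K$ by compact sets and a $\sigma$-locally finite family $\mathcal A$ of closed sets with the following property: if $K\in\mathcal K$ and $U\supseteq K$ is open, then $K\subseteq A\subseteq U$ for some $A\in\mathcal A$. If $\mathcal K$ can be taken to consist of singletons, then $Z$ is a \emph{$\sigma$-space}.

\begin{teor}\label{t.sigma}
If $Z$ is a strong $\Sigma$-space, then $\Sor^\omega\times Z$ is a D-space.
\end{teor}

Fix an NA $\varphi$ for $X=S^\omega\times Z$. Write $\mathcal A=\bigcup_n\mathcal A_n$, where the families $\mathcal A_0\subseteq\mathcal A_1\subseteq\cdots$ are locally finite.

\begin{lemm}\label{l.compact}
Suppose that $\mathcal F$ is a nonempty chain of closed subsets of $X$ and $(r,z)\in\bigcap\mathcal F$. Then there are $F\in\mathcal F$, $A\in\mathcal A$, a corner $b$ with $r\in O(b)$, and a nonempty finite set $E\subseteq(\{r\}\times A)\cap\bigcap\mathcal F$ such that
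$F\cap([r,b)\times A)\subseteq\ph{E}$.
\end{lemm}

\begin{proof}
Let $z\in K\in\mathcal K$. The nonempty compact set $(\{r\}\times K)\cap\bigcap\mathcal F$ is covered by $\ph E$ for some finite subset $E$ of it. By compactness again, there is $F\in\mathcal F$ such that the open set $\ph E\cup(X\setminus F)$ contains $\{r\}\times K$. This open set contains $[r,b)\times U$ for some corner $b$ and some open $U\supseteq K$. Take $A\in\mathcal A$ with $K\subseteq A\subseteq U$.
\end{proof}

\begin{defi}
Suppose that $F\subseteq X$ is closed, $b$ is a corner, and $p\in O(b)$. An \emph{$(F,b)$-block over $p$} is a finite set $E\subseteq F$ such that $\pi[E]=\{p\}$ and $F\cap([p,b)\times Z)\subseteq\ph E$.
\end{defi}

The main step is the following proposition, proved in Section~\ref{s.props}.

\begin{prop}\label{p.sigma}
For every closed $F\subseteq X$ and every corner $b$ there is a closed discrete set $D\subseteq F$ such that $\ph D$ meets every $(F,b)$-block.
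\end{prop}

\begin{proof}[Proof of Theorem~\ref{t.sigma}]
Let $\langle b^n\rangle_{n\in\omega}$ list each corner infinitely often. We define a greedy sequence $\langle D_n\rangle_{n\in\omega}$. Put $F_n=X\setminus\ph{D_{<n}}$. For each $A\in\mathcal A_n$ apply Proposition~\ref{p.sigma} to $F_n\cap(S^\omega\times A)$ and $b^n$, and let $D_n$ be the union of the sets obtained. It is closed discrete because $\mathcal A_n$ is locally finite.

Suppose that $\bigcap_nF_n\neq\varnothing$. Lemma~\ref{l.compact} applied to the chain $\{F_n:n\in\omega\}$ gives $F_l$, $A$, $b$, and $E\subseteq\bigcap_nF_n$. Take $n\geq l$ with $A\in\mathcal A_n$ and $b^n=b$. Then $E$ is an $(F_n\cap(S^\omega\times A),b^n)$-block, so it meets $\ph{D_n}$. This contradicts $E\subseteq F_{n+1}$.

Thus $\ph{D_{<\omega}}=X$, and then $D_{<\omega}$ is closed discrete by Lemma~\ref{l.greedy}.
\end{proof}

\begin{coro}\label{c.sigma}\mbox{}
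\begin{itemize}
\item[\textup{a.}] If $Y\subseteq\Sor^\omega$ and $Z$ is a strong $\Sigma$-space, then $Y\times Z$ is a D-space.
\item[\textup{b.}] If $Z$ is a $\sigma$-space, then every subspace $Y$ of $\Sor^\omega\times Z$ is a D-space.
\end{itemize}
\end{coro}

\begin{proof}
The D property passes to closed subspaces. In (a), let $Y'$ be $Y$ with the topology inherited from $\RR^\omega$. Then $Y'\times Z$ is a strong $\Sigma$-space, and $(y,z)\mapsto(y,y,z)$ is a closed embedding of $Y\times Z$ into $\Sor^\omega\times Y'\times Z$. In (b), let $Y'$ be $Y$ with the topology inherited from $\RR^\omega\times Z$. Then $Y'$ is a $\sigma$-space, and $(p,z)\mapsto(p,(p,z))$ is a closed embedding of $Y$ into $\Sor^\omega\times Y'$.
\end{proof}

\section{D property of products with spaces that have a point-countable base}\label{s.pc}

\begin{teor}\label{t.pc}
If $Z$ has a point-countable base, then every subspace of $\Sor^\omega\times Z$ is a D-space.
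\end{teor}

Fix a point-countable base $\mathcal B$ for $Z$, a subspace $Y$ of $S^\omega\times Z$, and an NA $\varphi$ for $Y$. For subsets of $Y$, the words open and closed refer to $Y$. We write $y_i$ for $\pi(y)_i$.

\begin{nota}
A \emph{cell} of length $k$ is a tuple $\sigma=(b,e,c,V)$, where $b$ is a corner of length $k$, $e\subseteq k$, $c\in S^e$, and $V\in\mathcal B$. The cell is \emph{flat} iff $e=k$.
\begin{itemize}
\item $|\sigma|=\{(p,z)\in Y:p\in O(b),\ p\res e=c,\ z\in V\}$. We say that $\sigma$ \emph{meets} a set iff $|\sigma|$ does.
\item $x\prec_\sigma y$ iff $x,y\in|\sigma|$ and $x_i<y_i$ for all $i\in k\setminus e$.
\item $\crown_\sigma(T)=\{y:x\prec_\sigma y\text{ for some }x\in T\}$.
\item $T_\sigma=\{x\in|\sigma|:\crown_\sigma(\{x\})\subseteq\varphi(x)\}$.
\item An open set $U$ \emph{settles} $\sigma$ iff $\crown_\sigma(T_\sigma\setminus U)\subseteq U$.
\end{itemize}
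\end{nota}

\begin{rema}\label{r.cells}\mbox{}
\begin{itemize}
\item[a.] Only countably many cells meet a given countable set.
\item[b.] If $\sigma$ is flat and $x\in T_\sigma$, then $|\sigma|\subseteq\varphi(x)$.
\item[c.] Given $x\in Y$ and $m$, choose a neighbourhood $U_x=Y\cap([\pi(x),b)\times V)$ of $x$ inside $\varphi(x)$, with $V\in\mathcal B$ and $b$ of length $k\geq m$. For $e\subseteq k$ put $\sigma_e=(b,e,\pi(x)\res e,V)$. Then $x\in T_{\sigma_e}$ for every $e$. Moreover, each $y\in U_x$ satisfies $x\prec_{\sigma_e}y$ for $e=\{i<k:x_i=y_i\}$.
\item[d.] Let $\sigma$ have length $k$ and let $Q\subseteq T\subseteq|\sigma|$. Suppose that $\pi[Q]$ meets each $O(a)$, with $a$ of length $k$, that $\pi[T]$ meets. Then $\crown_\sigma(Q)=\crown_\sigma(T)$. Indeed, if $x\in T$ and $x\prec_\sigma y$, use a corner $a$ with $x_i<a_i<y_i$ for $i\notin e$ and $a_i=1$ for $i\in e$. In particular, $T$ has a countable subset with the same crown on which the map $y\mapsto\pi(y)\res k$ is injective.
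\end{itemize}
\end{rema}

The next proposition is also proved in Section~\ref{s.props}. It is essential here that $D$ is countable.

\begin{prop}\label{p.pc}
For every open $U\subseteq Y$ and every cell $\sigma$ there is a countable closed discrete set $D\subseteq Y\setminus U$ such that $U\cup\ph D$ settles $\sigma$.
\end{prop}

\begin{proof}[Proof of Theorem~\ref{t.pc}]
If an open set settles a cell, then so does every larger open set. We build a greedy sequence of countable sets $D_\alpha$ such that, with $U_\alpha=\ph{D_{<\alpha}}$,
\begin{itemize}
\item[1.] $D_\alpha\neq\varnothing$ unless $U_\alpha=Y$, and
\item[2.] each cell that meets $D_\alpha$ is settled by $U_{\alpha+n}$ for some $n\in\omega$.
\end{itemize}
One step can settle any prescribed cell by Proposition~\ref{p.pc}, and adding a point ensures~(1). Each step creates only countably many tasks by Remark~\ref{r.cells}(a), so bookkeeping within each run of $\omega$ consecutive steps ensures~(2). By (1), $U_\gamma=Y$ for some $\gamma$.

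Suppose that $D_{<\gamma}$ is not closed discrete, and let $\delta$ and $x\notin U_\delta$ be given by Lemma~\ref{l.greedy}. By Remark~\ref{r.cells}(c) there is a cell $\sigma$ such that $x\in T_\sigma$ and $\crown_\sigma(\{x\})$ meets $D_\alpha$ for cofinally many $\alpha<\delta$. By (2), some $U_\beta$ with $\beta<\delta$ settles $\sigma$. Since $x\in T_\sigma\setminus U_\beta$, we get $\crown_\sigma(\{x\})\subseteq U_\beta$. But $U_\beta$ misses $D_\alpha$ for all $\alpha\geq\beta$, a contradiction.
\end{proof}

\begin{coro}\label{c.go}
Every subspace of a countable product of quasi-metrizable GO-lines is a D-space.
\end{coro}

\begin{proof}
Having a point-countable base is countably productive. So it suffices to embed a quasi-metrizable GO-line $X$ into $\Sor^\omega\times Z$ for some $Z$ with such a base. Let $Z$ be $X$ with the topology generated by the Euclidean open sets and the isolated points of $X$. It has a point-countable base, and the identity $X\to Z$ is continuous.

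The one-sided points are decomposed much as in Kofner's work~\cite{Kof}. Let $K(x,\varepsilon)$ denote the balls of a compatible quasi-metric. Each point of the second kind belongs to one of the sets
\[
C_{n,k}=\{x\in X:K(x,2^{1-n})\subseteq[x,\infty)\text{ and }X\cap[x,x+2^{-k})\subseteq K(x,2^{-n})\}.
\]
Fix a nonempty $C_{n,k}$. Choose points $c_j\in C_{n,k}$, $j\in\omega$, such that every interval $(x-\varepsilon,x]$ with $x\in C_{n,k}$ contains one of them. The function $g(x)=\sum_{c_j\leq x}2^{-j}$ is nondecreasing and right-continuous, and $g^{-1}[g(x),\infty)=[x,\infty)$ for $x\in C_{n,k}$.

We claim that $g\colon X\to\Sor$ is continuous at each $y\in X$. This is clear if $g$ is constant on some $(y-\varepsilon,y]$. Otherwise there are points $c_j\in(y-2^{-k},y]$ arbitrarily close to $y$. For them $y\in K(c_j,2^{-n})$, whence $K(y,2^{-n})\subseteq K(c_j,2^{1-n})\subseteq[c_j,\infty)$. Therefore $K(y,2^{-n})\subseteq[y,\infty)$, and right-continuity suffices.

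Points of the third kind are handled by reflecting the line. The countably many maps $X\to\Sor$ so obtained, together with $X\to Z$, generate the topology of $X$.
\end{proof}

\section{Proofs of Propositions~\ref{p.sigma} and~\ref{p.pc}}\label{s.props}

\begin{proof}[Proof of Proposition~\ref{p.sigma}]
Let $m$ be the length of $b$. We build a greedy sequence of nonempty finite sets $E_\alpha\subseteq F$. At step $\alpha$ put
\[
F_\alpha=F\setminus\ph{E_{<\alpha}},\qquad
P_\alpha=\{p:\text{some $(F,b)$-block over $p$ is contained in }F_\alpha\}.
\]
For $k\geq m$, a \emph{move of rank $k$} at step $\alpha$ is a triple $(p,A,E)$ such that
\begin{itemize}
\item[1.] $p\in B_k(P_\alpha)$ and $A\in\mathcal A_k$,
\item[2.] $E$ is a nonempty finite subset of $F_\alpha\cap(\{p\}\times A)$, and
\item[3.] $F_\alpha\cap([p]_k\times A)\subseteq\ph E$.
\end{itemize}
If there are moves, choose a move $(p^\alpha,A_\alpha,E_\alpha)$ of the least possible rank $k_\alpha$. The sets $F_\alpha$ strictly decrease, so we reach a step $\gamma$ with no moves.

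\emph{Claim 1.} $E_{<\gamma}$ is closed discrete.

If not, Lemma~\ref{l.greedy} gives a limit $\delta\leq\gamma$ and a cluster point $(r,z)\in F_\delta$ of $\langle E_\alpha\rangle_{\alpha<\delta}$. Lemma~\ref{l.compact} applied to $\{F_\alpha:\alpha<\delta\}$ gives $F_\beta$, $A$, a corner, and $E$. Take $k\geq m$ so large that $A\in\mathcal A_k$ and the corner has length at most $k$. If $\beta\leq\alpha<\delta$ and $r\in B_k(P_\alpha)$, then $(r,A,E)$ is a move of rank $k$ at step $\alpha$. Hence
\begin{itemize}
\item[4.] if $\beta\leq\alpha<\delta$ and $r\in B_k(P_\alpha)$, then $k_\alpha\leq k$.
\end{itemize}
Let $W$ be a neighbourhood of $z$ that meets only finitely many members of $\mathcal A_k$. Divide the ordinals $\alpha\in[\beta,\delta)$ for which $E_\alpha$ meets $S^\omega\times W$ into classes. One class consists of those with $k_\alpha>k$, and the others are classified by the pair $(k_\alpha,A_\alpha)$. There are finitely many classes. So for some class $\Gamma$ the point $r$ is a cluster point of $\langle R_\alpha\rangle_{\alpha<\delta}$, where $R_\alpha=\{p^\alpha\}$ for $\alpha\in\Gamma$ and $R_\alpha=\varnothing$ otherwise.

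\emph{Case 1.} $k_\alpha>k$ on $\Gamma$. Then $R_\alpha\subseteq B_k(P_\alpha)$, so Lemma~\ref{l.cluster} gives $\alpha\in\Gamma$ with $r\in B_k(P_\alpha)$. This contradicts (4).

\emph{Case 2.} $(k_\alpha,A_\alpha)=(j,A')$ on $\Gamma$. Lemma~\ref{l.cluster}, with $j$ in place of $k$, gives $\alpha<\alpha'$ in $\Gamma$ with $p^\alpha,p^{\alpha'}\in[r]_j$. Then
$E_{\alpha'}\subseteq F_\alpha\cap([p^\alpha]_j\times A')\subseteq\ph{E_\alpha}$
by (2) and (3). This contradicts $\varnothing\neq E_{\alpha'}\subseteq F_{\alpha'}$, and Claim 1 is proved.

\emph{Claim 2.} $\pi[F_\gamma]\cap B_\infty(P_\gamma)=\varnothing$.

Indeed, if $r$ belonged to this intersection, then Lemma~\ref{l.compact} applied to $\{F_\gamma\}$ would give a move $(r,A,E)$ of some large rank at step $\gamma$.

Now take $Q\subseteq P_\gamma$ from Lemma~\ref{l.coinitial}. For $q\in Q$ choose an $(F,b)$-block $H_q\subseteq F_\gamma$ over $q$, and let $H=\bigcup_{q\in Q}H_q$. Since blocks are finite, an accumulation point of $H$ would be a point of $F_\gamma$ whose projection is an accumulation point of $Q$. By Claim 2 there is no such point. Thus $D=E_{<\gamma}\cup H$ is closed discrete.

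Let $E$ be an $(F,b)$-block over $p$ that misses $\ph{E_{<\gamma}}$. Then $p\in P_\gamma$, so $q\leq_m p$ for some $q\in Q$. Hence $p\in[q,b)$ and $E\subseteq\ph{H_q}$. Therefore $\ph D$ meets every $(F,b)$-block.
\end{proof}

For the rest of this section we return to the setting of Section~\ref{s.pc}. The construction above may be uncountably long. The following alternative will let us keep the next one countable.

\begin{lemm}\label{l.alt}
Suppose that $\sigma$ is a cell of length $m$, $F\subseteq Y$ is closed, $T\subseteq F\cap|\sigma|$, and $P=\pi[T]$. Then at least one of the following holds.
\begin{itemize}
\item[\textup{a.}] There is a countable closed discrete $Q\subseteq T$ with $\crown_\sigma(Q)=\crown_\sigma(T)$.
\item[\textup{b.}] There are a corner $a$ and a countable closed discrete $C\subseteq F$ such that $\pi[C]\subseteq B_\infty(P)$ and $\varnothing\neq T\cap\pi^{-1}[O(a)]\subseteq\ph C$.
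\end{itemize}
\end{lemm}

\begin{proof}
We may assume that $T\neq\varnothing$ and that (b) fails. Put $K=F\cap\pi^{-1}[B_\infty(P)]$. For each cell $\tau$ of length $k\geq m$, use Remark~\ref{r.cells}(d) to choose a countable $C_\tau\subseteq T_\tau\cap K$ on which $y\mapsto\pi(y)\res k$ is injective and such that
\begin{equation}\label{e.crown}
\crown_\tau(T_\tau\cap K)=\crown_\tau(C_\tau)\subseteq\ph{C_\tau}.\tag{$*$}
\end{equation}
The set $C_\tau$ is closed discrete. Otherwise, as $Y$ is first countable, some sequence of distinct points $y^n\in C_\tau$ converges. Lemma~\ref{l.cluster} with $P_n=P$ and $R_n=\{\pi(y^n)\}$ then contradicts injectivity.

Let $\langle b^n\rangle_{n\in\omega}$ list the corners $b$ of length $m$ with $P\cap O(b)\neq\varnothing$. By Lemma~\ref{l.almost}(c) there are corners $a^n$ with $\varnothing\neq P\cap O(a^n)\subseteq P^n\cap O(b^n)$. We choose points $y^n\in T$ recursively. Having chosen $y^l$, enumerate the cells of length at least $m$ that meet $\{y^l\}$. Let $C^n$ be the union of the sets $C_\tau$, where $\tau$ is among the first $n$ cells of the enumeration for some $l<n$. This is a countable closed discrete subset of $K$. Since (b) fails, we can choose
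\[
y^n\in\big(T\cap\pi^{-1}[O(a^n)]\big)\setminus\ph{C^n}.
\]
By Remark~\ref{r.cells}(d), the set $Q=\{y^n:n\in\omega\}$ satisfies $\crown_\sigma(Q)=\crown_\sigma(T)$.

Suppose that $x$ is an accumulation point of $Q$. Then $x\in F$ and $\pi(x)\in\bigcap_n\overline{P^n}$, so $x\in K$ by Lemma~\ref{l.almost}(a). By Remark~\ref{r.cells}(c) there is a cell $\tau$ of length at least $m$ such that $x\in T_\tau$ and $x\prec_\tau y^n$ for infinitely many $n$. All these $y^n$ lie in $\ph{C_\tau}$ by \eqref{e.crown}. But $\tau$ meets $Q$, so $C_\tau\subseteq C^n$ for all large $n$, a contradiction. Thus (a) holds.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p.pc}]
Let $m$ be the length of $\sigma$. We build a greedy sequence of countable sets $D_\alpha\subseteq Y\setminus U$. Each step receives a \emph{name}, which is either a natural number or a corner. Along the way some flat cells receive natural numbers as \emph{labels}. Fix in advance pairwise disjoint infinite sets $L_w\subseteq\omega\setminus m$, one for each possible name $w$.

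At step $\alpha$ put $F_\alpha=Y\setminus(U\cup\ph{D_{<\alpha}})$ and $P_\alpha=\pi[T_\sigma\cap F_\alpha]$, and act as follows.
\begin{itemize}
\item[1.] Suppose that there are a flat cell $\tau$, already labelled by a number $l$, and a point $y\in T_\tau\cap F_\alpha$ with $\pi(y)\in B_l(P_\alpha)$. Choose them with $l$ least. Put $D_\alpha=\{y\}$ and name the step $l$.
\item[2.] Otherwise apply Lemma~\ref{l.alt} to $F_\alpha$ and $T_\sigma\cap F_\alpha$. If (a) holds, stop. If not, take $a$ and $C$ from (b), put $D_\alpha=C$, and name the step $a$.
\item[3.] If the step was named $w$, give distinct labels from $L_w$ to all unlabelled flat cells that meet $D_\alpha$. This is possible by Remark~\ref{r.cells}(a).
\end{itemize}
After a step named $l$, the cell with label $l$ misses $F_{\alpha+1}$ by Remark~\ref{r.cells}(b). After a step named $a$, the set $O(a)$ misses $P_{\alpha+1}$. By induction, no name is used twice and no two cells get the same label. In particular, the construction stops at a countable step $\gamma$.

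Call a step \emph{$k$-small} iff its name is a number not exceeding $k$. For each $k\geq m$ only finitely many steps are $k$-small, and all other steps satisfy $\pi[D_\alpha]\subseteq B_k(P_\alpha)$.

Suppose that $D_{<\gamma}$ is not closed discrete. Lemma~\ref{l.greedy} gives a limit $\delta\leq\gamma$ and a cluster point $x\in F_\delta$ of $\langle D_\alpha\rangle_{\alpha<\delta}$. Put $r=\pi(x)$. Take $k\geq m$, $U_x$, and the flat cell $\tau=\sigma_k$ from Remark~\ref{r.cells}(c).

Apply Lemma~\ref{l.cluster} to the sets $\pi[D_\alpha\cap U_x]$, replaced by $\varnothing$ at the $k$-small steps. We get $\beta<\delta$ and a point of $D_\beta\cap U_x$ whose projection lies in $[r]_k$. This point belongs to $|\tau|$, so after step $\beta$ the cell $\tau$ has a label $l$.

Apply Lemma~\ref{l.cluster} again, with $l$ in place of $k$, to the sets $\pi[D_\alpha]$, replaced by $\varnothing$ at the $l$-small steps. We get a step $\alpha\in(\beta,\delta)$ that is not $l$-small and satisfies $r\in B_l(P_\alpha)$. But $x\in T_\tau\cap F_\alpha$, so rule (1) makes this step $l$-small. This contradiction shows that $D_{<\gamma}$ is closed discrete.

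Let $Q$ be given by Lemma~\ref{l.alt}(a) at step $\gamma$, and put $D=D_{<\gamma}\cup Q$. Then
\[
\crown_\sigma\big(T_\sigma\setminus(U\cup\ph D)\big)\subseteq\crown_\sigma(T_\sigma\cap F_\gamma)=\crown_\sigma(Q)\subseteq\ph Q,
\]
so $D$ is as required.
\end{proof}

\section{Proofs of Lemmas~\ref{l.cluster}, \ref{l.almost}, and~\ref{l.coinitial}}\label{s.lemmas}

\begin{rema}\label{r.hat}\mbox{}
\begin{itemize}
\item[a.] The map $\xi\mapsto\xi^\circ$ from $\widehat S^\omega$ to $S^\omega$ is continuous.
\item[b.] The set $\{\eta:\xi\leq_k\eta\}$ is open in $\widehat S^\omega$ for every $\xi\in\widehat S^\omega$. The set $\{\eta:\eta\leq_k p\}$ is open for every $p\in S^\omega$, because $\eta_i\leq p_i$ means $\eta_i<p_i^+$.
\item[c.] If $\langle\xi^\lambda\rangle$ is a net in $\widehat S^\omega$ and $(\xi^\lambda)^\circ\to r$ in $S^\omega$, then a subnet converges to some $\xi$ with $\xi^\circ=r$. Indeed, along a universal subnet the $i$-th coordinate is either eventually equal to $r_i$, or eventually at least $r_i^+$. In the latter case it converges to $r_i^+$.
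\end{itemize}
\end{rema}

\begin{proof}[Proof of Lemma~\ref{l.cluster}]
For each pair $\lambda=(\beta,U)$, where $\beta<\delta$ and $U$ is a neighbourhood of $r$, choose $\alpha(\lambda)\in[\beta,\delta)$ and a point $\xi^\lambda$ that is $k$-low for $P_{\alpha(\lambda)}$ and satisfies $(\xi^\lambda)^\circ\in R_{\alpha(\lambda)}\cap U$. The pairs are directed in the natural way. By Remark~\ref{r.hat}(c), we may pass to a subnet converging to some $\xi$ with $\xi^\circ=r$. The ordinals $\alpha(\lambda)$ tend to $\delta$ and the closed sets $\widehat{P_\alpha}$ decrease, so $\xi\in\widehat{P_\alpha}$ for all $\alpha<\delta$.

By Remark~\ref{r.hat}(b), eventually $\xi\leq_k\xi^\lambda$. Consider any such $\lambda$ and put $\alpha=\alpha(\lambda)$. Since $\xi^\lambda$ is $k$-low for $P_\alpha$, we have $(\xi^\lambda)^\circ\in[r]_k$, so $R_\alpha$ meets $[r]_k$. If $m\leq j\leq k$, $\eta\in\widehat{P_\alpha}$, and $\eta\leq_j\xi$, then $\eta\leq_j\xi^\lambda$, whence $\eta^\circ\res j=(\xi^\lambda)^\circ\res j=r\res j$. So $\xi$ is $k$-low for $P_\alpha$ too, and $r\in B_k(P_\alpha)$.
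\end{proof}

\begin{proof}[Proof of Lemma~\ref{l.almost}]
Let $P^n$ be the set of $q\in P$ with the following property: if $m\leq j\leq m+n$, $p\in P$, and $p\leq_j q$, then $q_i-p_i<2^{-n}$ for all $i<j$. These sets decrease. Put $j(i)=\max\{m,i+1\}$.

(a) Let $r\in\bigcap_n\overline{P^n}$, and choose $q^n\in P^n$ converging to $r$. By Remark~\ref{r.hat}(c), a subnet converges in $\widehat S^\omega$ to some $\xi\in\widehat P$ with $\xi^\circ=r$. Suppose that $j\geq m$, $\eta\in\widehat P$, and $\eta\leq_j\xi$. There are arbitrarily large $n\geq j$ with $\xi\leq_j q^n$. For such $n$, Remark~\ref{r.hat}(b) puts $\eta$ in the closure of $\{p\in P:p\leq_j q^n\}$. By Remark~\ref{r.hat}(a),
\[
r_i\geq\eta_i^\circ\geq q^n_i-2^{-n}\geq r_i-2^{-n}\quad\text{for all }i<j.
\]
Hence $\eta^\circ\res j=r\res j$. So $\xi$ is $k$-low for every $k\geq m$.

(b) Put $q^0=p$. For $i<m+n$, let $t_i$ be the infimum of the $i$-th coordinates of the points of $\{p'\in P:p'\leq_{j(i)}q^i\}$, and choose $q^{i+1}$ in this set with $q^{i+1}_i<t_i+2^{-n}$. Let $q=q^{m+n}$; then $q\leq_m p$. Suppose that $m\leq j\leq m+n$, $p'\in P$, $p'\leq_j q$, and $i<j$. Then $p'\leq_{j(i)}q\leq_{j(i)}q^{i+1}\leq_{j(i)}q^i$, so $t_i\leq p'_i\leq q_i<t_i+2^{-n}$. Thus $q\in P^n$.

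(c) Extend $b$ by ones to a corner $a$ of length $m+n$. For $i=0,\dots,m+n-1$ in turn, let $t_i=\inf\{p_i:p\in P\cap O(a)\}$ for the current $a$, and lower $a_i$, if necessary, to a rational in $(t_i,t_i+2^{-n})$. The set $P\cap O(a)$ remains nonempty. When $t_i$ is defined, all entries of $a$ with index at least $j(i)$ are still ones.

Now let $q\in P\cap O(a)$ for the final $a$. Suppose that $m\leq j\leq m+n$, $p\in P$, $p\leq_j q$, and $i<j$. Since $j(i)\leq j$, the point $p$ took part in the definition of $t_i$. So $t_i\leq p_i\leq q_i<t_i+2^{-n}$, and $q\in P^n$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{l.coinitial}]
For $p\in P$ put
\[
e(p)=\{i<m:q_i=p_i\text{ for all }q\in P\text{ with }q\leq_m p\}.
\]
If $q\in P$ and $q\leq_m p$, then $e(q)\supseteq e(p)$. Let $\langle(e_n,b^n)\rangle_{n\in\omega}$ list all pairs consisting of a subset of $m$ and a corner of length $m$. From the set $\{q\in P^n\cap O(b^n):e(q)=e_n\}$ choose one point for each value of $q\res e_n$ that occurs there, and let $Q_n$ be the set of chosen points. Put $Q=\bigcup_nQ_n$.

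If $q,q'\in Q_n$ and $q'\leq_m q$, then $q'\res e_n=q\res e_n$, so $q'=q$. It follows that $Q_n$ is closed discrete in $S^\omega$. Indeed, a convergent sequence of distinct points of $Q_n$ would have a subnet converging in $\widehat S^\omega$ to some $\xi$. Using both parts of Remark~\ref{r.hat}(b), we would find first a term $q$ with $\xi\leq_m q$, and then another term $q'$ with $q'\leq_m q$.

Therefore an accumulation point of $Q$ lies, for every $n$, in the closure of $\bigcup_{l\geq n}Q_l\subseteq P^n$. By Lemma~\ref{l.almost}(a) it belongs to $B_\infty(P)$.

Let $p\in P$. Choose $p'\leq_m p$ in $P$ with $e=e(p')$ maximal. Then $e(q)=e$ for all $q\leq_m p'$ in $P$. So, lowering the coordinates in $m\setminus e$ one after another, we find $p''\leq_m p'$ in $P$ with $p''_i<p'_i$ for all $i\in m\setminus e$. Take $n$ such that $e_n=e$, $b^n_i=1$ for $i\in e$, and $p''_i<b^n_i<p'_i$ for $i\in m\setminus e$. By Lemma~\ref{l.almost}(b), some point of $P^n$ is $\leq_m p''$. Hence $Q_n$ contains a point $q$ with $q\res e=p'\res e$. As $q\in O(b^n)$, we have $q\leq_m p'\leq_m p$.
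\end{proof}

\section{Two products without the D property}

For $A\subseteq\RR$, the \emph{Hattori space} $H(A)$ is the real line with Euclidean neighbourhoods at the points of $A$ and Sorgenfrey neighbourhoods at all other points.

\begin{teor}\label{t.semi}
There is a separable zero-dimensional semi-metrizable space $Z$ such that $\Sor\times Z$ is not a D-space.
\end{teor}

\begin{teor}\label{t.cube}
There is a subspace $X$ of a Hattori space such that $X^3$ is not a D-space.
\end{teor}

If we add the points of $\RR\setminus X$ to this $X$ as isolated points, keeping the kind of each point of $X$, we get a GO-line on the whole of $\RR$ in which $X$ is closed. Its cube is not D either. Also, all subspaces of finite powers of Hattori spaces are subparacompact, by a theorem of Lin and Li (see~\cite[Section~2]{Hu}). So $X^3$ is hereditarily subparacompact.

Both examples come from one tree construction, which yields topologies of butterfly type (compare~\cite{Gru}).

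\begin{defi}
A \emph{trap} is a countable metrizable space $G$, with set of isolated points $I$, together with sets $N(a)\subseteq G$ for $a\in G$, such that, writing $N[C]=\bigcup_{c\in C}N(c)$,
\begin{itemize}
\item $a\notin N(a)$ for all $a\in I$, and
\item if $C\subseteq G$ is closed discrete and $C\cup N[C]=G$, then there is $a\in I\setminus N[C]$ with $N(a)\cap C\neq\varnothing$.
\end{itemize}
\end{defi}

\begin{nota}
Suppose that $G$ is a trap.
\begin{itemize}
\item A \emph{branch} is an element of $I^\omega$. A \emph{leaf} is a sequence $s^\frown z$ with $s\in I^{<\omega}$ and $z\in G\setminus I$. The set of all branches and leaves is $Y$.
\item For $s\in I^n$ and $W\subseteq G$, put $[s,W]=\{y\in Y:y\res n=s,\ y(n)\in W\}$ and $[s]=[s,G]$.
\item $\rho$ is the topology on $Y$ with the base $\{[s,W]:s\in I^{<\omega},\ W\text{ open in }G\}$.
\end{itemize}
\end{nota}

\begin{lemm}\label{l.tree}
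Suppose that $G$ is a trap, $\tau\supseteq\rho$ is a topology on $Y$, and $\varphi$ is an NA for $(Y,\tau)$ such that
\begin{itemize}
\item[\textup{1.}] every $\tau$-neighbourhood of a leaf is a $\rho$-neighbourhood of it,
\item[\textup{2.}] $\varphi(y)\subseteq\{y\}\cup\bigcup_{n\in\operatorname{dom}y}[y\res n,N(y(n))]$ for all $y\in Y$, and
\item[\textup{3.}] every $\tau$-neighbourhood of a branch $y$ contains $[y\res n,N(y(n))]$ for some $n$.
\end{itemize}
Then $(Y,\tau)$ is not a D-space.
\end{lemm}

\begin{proof}
Suppose that $D$ is closed discrete and $\ph D=Y$. Call $s\in I^{<\omega}$ \emph{free} iff $\ph{D\setminus[s]}$ misses $[s]$. The empty sequence is free.

Let $s\in I^n$ be free, and put $C=\{d(n):d\in D\cap[s]\}$. If $z$ were an accumulation point of $C$, then by (1) the leaf $s^\frown z$ would be an accumulation point of $D$. So $C$ is closed discrete. By (2), and because $a\notin N(a)$ on $I$,
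\[
\varphi(d)\cap[s]\subseteq[s,\{d(n)\}\cup N(d(n))]\quad\text{for all }d\in[s].
\]
Since $s$ is free, it follows that $C\cup N[C]=G$. Take $a\in I\setminus N[C]$ with $N(a)\cap C\neq\varnothing$. The displayed inclusion shows that $s^\frown a$ is free. Moreover, $D$ meets $[s,N(a)]$.

Iterating, we get a branch $y$ such that $D$ meets $[y\res n,N(y(n))]$ for every $n$. None of these sets contains $y$. By (3), $y$ is an accumulation point of $D$, a contradiction.
\end{proof}

We map $Y$ into the line as follows. A \emph{realization} of a linear order $\lhd$ on $G$ is a family of pairwise disjoint closed intervals $J(a)\subseteq(0,1)$, $a\in G$, of length at most $1/2$, arranged according to $\lhd$. We require that $J(a)$ is a single point exactly when $a\notin I$, and that for $z\notin I$ each Euclidean neighbourhood of $J(z)$ contains $J(a)$ for all $a$ in some neighbourhood of $z$. Let $\theta_a$ be the nondecreasing affine map of $[0,1]$ onto $J(a)$. For $y\in Y$, let $f(y)$ be the unique point of
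\[
\bigcap_{n\in\operatorname{dom}y}\theta_{y(0)}\circ\dots\circ\theta_{y(n)}\big[[0,1]\big].
\]
The map $f\colon(Y,\rho)\to(0,1)$ is continuous for the Euclidean topology. It is also \emph{lexicographic}: if $x$ and $y$ first differ at $n$, then $f(x)<f(y)$ iff $x(n)\lhd y(n)$.

\begin{proof}[Proof of Theorem~\ref{t.cube}]
Let $G$ be the topological sum of a sequence $\{u_n:n\in\omega\}$ together with its limit $z$, and a discrete space $\{v_n:n\in\omega\}$. Put
\[
N(z)=\{z\}\cup\{u_l:l\in\omega\},\qquad N(u_n)=\{v_n\},\qquad N(v_n)=\{z\}\cup\{u_l:l>n\}.
\]
This is a trap. Indeed, let $C$ be closed discrete with $C\cup N[C]=G$. If $z\in C$, take $a=v_n$ for some $n$ with $u_n\notin C$. If $z\notin C$, then $z\in N[C]$, so some $v_n$ lies in $C$; take $a=u_n$ for the least such $n$.

Consider three orders on $G$, each listed from left to right:
\begin{align*}
\lhd_0\colon&\quad u_0,\ v_0,\ u_1,\ v_1,\ \dots,\ z;\\
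\lhd_1\colon&\quad z,\ \dots,\ u_1,\ v_1,\ u_0,\ v_0;\\
\lhd_2\colon&\quad \dots,\ v_1,\ v_0,\ z,\ \dots,\ u_1,\ u_0.
\end{align*}
For $i\in\{1,2\}$ let $N_i(a)=\{b:a\lhd_0b\text{ and }a\lhd_ib\}$. By inspection,
\[
N_1(u_n)=N(u_n),\quad N_1(v_n)=\varnothing,\quad N_2(u_n)=\varnothing,\quad N_2(v_n)=N(v_n).
\]
Each of the three orders has a realization; let $f_0,f_1,f_2$ be the associated maps. For $\lhd_2$, each $J(a)$ with $a\in I$ is at a positive distance from the union of the other intervals, and so is $\bigcup_nJ(v_n)$. Hence $f_2$ is a homeomorphic embedding of $(Y,\rho)$ into $\RR$.

Give a branch \emph{colour} 1 if infinitely many of its terms are of the form $u_n$, and colour 2 otherwise. Define $A$ by
\[
\RR\setminus A=\{f_0(y):y\text{ is a branch}\}\cup\{f_i(y)+i:i\in\{1,2\},\ y\text{ is a branch of colour }i\}.
\]
Let $X_i=f_i[Y]+i$ and $X=X_0\cup X_1\cup X_2\subseteq H(A)$. The image of the map
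\[
y\mapsto\big(f_0(y),\,f_1(y)+1,\,f_2(y)+2\big)
\]
is the graph of a Euclidean-continuous function on the closed subset $X_2$ of $X$, so it is closed in $X^3$. Let $\tau\supseteq\rho$ be the topology that this map induces on $Y$.

All three coordinates of the image of a leaf lie in $A$. This gives condition (1) of Lemma~\ref{l.tree}. Put $\varphi(s^\frown z)=[s,N(z)]$. For a branch $y$ of colour $i$ put
\[
\varphi(y)=\{x:f_0(x)\geq f_0(y)\text{ and }f_i(x)\geq f_i(y)\}=\{y\}\cup\bigcup_n[y\res n,N_i(y(n))].
\]
Then $\varphi$ is an NA satisfying (2). The sets $\varphi(y)\cap[y\res k]$ form a $\tau$-base at a branch $y$ of colour $i$, and $N_i(y(n))=N(y(n))$ for infinitely many $n$. This gives (3). So $X^3$ has a closed subspace that is not D.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t.semi}]
Let $G$ consist of points $z^j$, $v^j_n$, and $u^j_{n,l}$, where $j\in\mathbb Z$ and $n,l\in\omega$. All points other than the $z^j$ are isolated, and the sets
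\[
W^j_k=\{z^j\}\cup\{u^j_{n,l}:n\geq k,\ l\in\omega\},\quad k\in\omega,
\]
form a base at $z^j$. Define $N(a)$ and a larger set $M(a)$ by
\begin{align*}
N(z^j)&=W^j_0, & M(z^j)&=N(z^j)\cup\{v^{j+1}_n:n\in\omega\},\\
N(v^j_n)&=W^{j-1}_{n+1}, & M(v^j_n)&=N(v^j_n)\cup\{u^j_{n,l}:l\in\omega\},
\end{align*}
\begin{align*}
N(u^j_{n,l})&=\{v^j_n\}\cup\{u^j_{n',l'}:n'+l'<n\},\\
M(u^j_{n,l})&=N(u^j_{n,l})\cup W^j_{n+l+1}\cup\{v^{j+1}_{n'}:n'<n\}.
\end{align*}
Each $M(a)$ is clopen, $a\notin M(a)$ for $a\in I$, and $b\in M(a)$ iff $a\in M(b)$.

\emph{The sets $N(a)$ make $G$ a trap.} Let $C$ be closed discrete with $C\cup N[C]=G$. For each $j$ there is $k_j$ such that $C$ contains no $u^j_{n,l}$ with $n\geq k_j$. If some $z^j$ lies in $C$, then $a=v^{j+1}_n$ with $n=k_{j+1}$ works. Otherwise $z^0\in N[C]$ shows that $C$ contains a point $v^j_n$. Choose such a point with $n$ least, and let $a=u^j_{n,k_j}$. Then $v^j_n\in N(a)\cap C$. Furthermore, $a\in N(b)$ only if $b=z^j$, or $b=v^{j+1}_{n'}$ with $n'<n$, or $b=u^j_{n',l'}$ with $n'>n+k_j$. None of these points is in $C$.

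\emph{The space $Z$.} For a leaf $y=s^\frown z^j$ put $g(k,y)=[s,W^j_k]$. For a branch $y$ put
\[
g(k,y)=\{y\}\cup\bigcup_{n\geq k}[y\res n,M(y(n))]\subseteq[y\res k].
\]
Each $g(k,y)$ is $\rho$-closed and each $g(k,y)\setminus\{y\}$ is $\rho$-open. So the sets $g(k,y)$, $k\in\omega$, are clopen local bases for a topology finer than $\rho$. Let $Z$ be $Y$ with this topology. The leaves form a countable dense set in $Z$.

A first countable space is semi-metrizable provided it has open neighbourhoods $g(k,y)$ such that $x_k\to x$ whenever $x\in g(k,x_k)$ for all $k$; see~\cite[Sections~5 and~9]{Gru}. We verify this condition. Note that a fixed isolated point of $G$ lies in no $W^j_k$ once $k$ is large. If $x$ is a leaf, then for large $k$ the relation $x\in g(k,y)$ holds only for $y=x$, so $x_k\to x$. Let $x$ be a branch. If $x_k$ is a branch, then $x_k\in g(k,x)$ by the symmetry of $M$. If $x_k$ is a leaf, then $x_k=(x\res n_k)^\frown z^j$ with $x(n_k)\in W^j_k$. Here $z^j\in M(x(n_k))$, so $x_k\in g(n_k,x)$, and $n_k\to\infty$ along these $k$. Thus $x_k\to x$ again.

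\emph{The product.} Order $G$ as follows. Points with a larger upper index come first. Among the points with upper index $j$, the least is $z^j$; then come the $u^j_{n,l}$, by decreasing $n$ and, for fixed $n$, by increasing $l$; then come the $v^j_n$, by increasing $n$. For this order,
\[
N(a)=\{b\in M(a):a\lhd b\text{ or }a=b\}.
\]
The order has a realization: use disjoint subintervals of $(0,1)$ for different $j$, and put all $J(u^j_{n,l})$, $l\in\omega$, into an interval that tends to $J(z^j)$ as $n\to\infty$. Let $f$ be the associated map.

Since $f\colon Z\to\RR$ is continuous, the set $\{(f(y),y):y\in Y\}$ is closed in $\Sor\times Z$. Let $\tau$ be the topology it induces on $Y$. The sets $g(k,y)\cap\{x:f(x)\geq f(y)\}$ form a $\tau$-base at $y$. For a leaf this set is $g(k,y)$, and for a branch it is
$\{y\}\cup\bigcup_{n\geq k}[y\res n,N(y(n))]$.
Let $\varphi(y)$ be this set for $k=0$. Then conditions (1)--(3) of Lemma~\ref{l.tree} hold, so $\Sor\times Z$ has a closed subspace that is not D.
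\end{proof}

We do not know whether the cube in Theorem~\ref{t.cube} can be replaced by a square.

\end{document}
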